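# Degrees of vector fields and Loewy lengths of singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Poincaré's problem asks how complicated a projective variety can be if it is invariant under a vector field of given degree. The curves $y^{d-1}z=x^d$, all invariant under linear fields, show that any answer must involve the singularities. In this paper we measure singularities by Loewy lengths. We obtain a sharp estimate for curves with planar singularities, an asymptotically sharp one for arbitrary curves, and an extension to higher dimension.

Let $X\subset\mathbb P^N_k$ be reduced and equidimensional of dimension $n\ge1$, with isolated singularities. The field $k$ is algebraically closed, and has characteristic zero unless we say otherwise. Write $R$ for the homogeneous coordinate ring, $\mathfrak m$ for its homogeneous maximal ideal, $a(R)$ for its $a$-invariant, and $\varepsilon$ for the Euler derivation. Chardin, Hassanzadeh, Polini, Simis, and Ulrich [CHPSU] encode the vector fields leaving $X$ invariant in the module
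$$\mathcal D=\operatorname{Der}_k(R)/\mathfrak m^{-1}\varepsilon .$$
The least degree of such a field that vanishes along no component of $X$ is $1+\operatorname{findeg}\mathcal D$. Here $\operatorname{findeg}$ is the least degree of a homogeneous element with zero annihilator. It is the initial degree when $X$ is irreducible.

For a singular point $p$, let $\ell_p$ be the Loewy length of $\mathcal O_{X,p}$ modulo its Jacobian ideal. For a curve $\mathcal C$, the points with $\ell_p=1$ are the nodes, and we set
$$L=\sum_p(\ell_p-1)=\operatorname{Lmult}(R/J_R)-|\operatorname{Sing}\mathcal C| .$$
By [CHPSU, Theorem 4.9], if $\mathcal C$ has only planar singularities and the characteristic does not divide its degree, then
$$\operatorname{findeg}\mathcal D\ge a(R)-L,\qquad\text{and}\qquad \operatorname{findeg}\mathcal D\ge a(R)+1-L\ \text{ if $\mathcal C$ is locally irreducible.}\tag{1}$$
This extends the results on nodal curves in [CL, CCF, E].

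Our first main result, Theorem 3.2, replaces the sum $L$ by half of a Euclidean norm. For curves with planar singularities,
$$\operatorname{findeg}\mathcal D\ \ge\ a(R)-\frac12\Big(\sum_p(\ell_p-1)^2\Big)^{1/2}.\tag{2}$$
Equality holds for the union of $r\ge2$ general members of a general pencil of plane curves of degree $t$, for all $r$ and $t$. The correction term is then $t(r-2)$, whereas $L=2t^2(r-2)$. So the constant $\frac12$ cannot be lowered and the exponent $2$ cannot be raised. After rounding, (2) is also attained by irreducible curves with arbitrarily many singular points.

Our second main result, Theorem 4.4, has no hypothesis on the singularities. Every reduced curve satisfies
$$\operatorname{findeg}\mathcal D\ \ge\ a(R)+\frac12-\frac12\Big(1+\sum_{\ell_p\ge2}\ell_p^2\Big)^{1/2}\qquad\text{and}\qquad \operatorname{findeg}\mathcal D\ \ge\ a(R)-\frac L2 .\tag{3}$$
The second inequality is an equality for singularities of every embedding dimension. In arbitrary characteristic we obtain the bound $a(R)-\frac34L$. Consequently, the stronger inequality in (1) holds for every reduced curve that is not nodal.

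For $n\ge2$ we prove in Theorem 5.1 that
$$\operatorname{findeg}\mathcal D\ \ge\ a(R)-\Big(\sum_p\max\{\ell_p-n,0\}^{\,n}\Big)^{1/n}.\tag{4}$$
As a by-product, Corollary 3.3 removes the assumption of weighted homogeneity from the bound of Dimca, Saito, and Sernesi [DS, Theorem 2.1]. This proves a conjecture of Sticlaru [St, Conjecture 7.1].

We do not know whether (2) holds for non-planar singularities. By (3), it does if at most one singular point is not a node, and in general it holds with $\ell_p$ in place of $\ell_p-1$ at the points that are not nodes. We do not claim that (4) or the constant $\frac34$ is optimal.

The proofs start by contracting the vector field with a canonical form of least degree. For curves, the result is a logarithmic residue in the sense of Saito [Sa]. To prove (2), we lift it to a logarithmic form on the plane and bound the self-intersection of its polar divisor by Gorenstein duality. To prove (3), we multiply residues with each other and remove the new poles by interpolation.

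Several ingredients come from earlier work. General projections are used for this problem in [E, CHPSU], canonical forms of least degree in [CE], and Bogomolov's vanishing theorem in [BM]. The interpolation argument follows Sakai's approach to Reider's theorem [Sk2]. For hypersurfaces, Dimca [D1] gave a bound in terms of the sum of the $\ell_p$. The bounds in [dPW, EK1, EK2, CE] use other data, such as Tjurina numbers or the regularity of the singular scheme, and may be better for a particular curve.

## 2. Preliminary results and a translation from derivations to forms

**Setting 2.1.** Let $X\subset\mathbb P^N_k$, with $N\ge2$, be as in the introduction. Write $X=\mathcal C$ if $n=1$. For $p\in\operatorname{Sing}X$, let $(\mathcal O_p,\mathfrak m_p)$ be the local ring and $J_p=\operatorname{Fitt}_n(\Omega_{\mathcal O_p/k})$. Thus $\ell_p$ is the least integer with $\mathfrak m_p^{\ell_p}\subset J_p$. Set
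$$a=a(R),\qquad s=a-\operatorname{findeg}\mathcal D .$$

All our theorems are upper bounds for $s$.

We write $\Omega^q_X$ for the image of the Kähler $q$-forms in the rational $q$-forms. We view the dualizing sheaf $\omega_X$ as a sheaf of rational $n$-forms containing $\Omega^n_X$, as in [KW]. If $O$ is the ring of an affine chart and is finite and generically étale over $A=k[x_1,\dots,x_n]$, then
$$\omega_O=\{z\,dx_1\wedge\dots\wedge dx_n\mid \operatorname{Tr}(zO)\subset A\}.$$
On a curve, a rational form $\zeta$ lies in $\omega_p$ if and only if $\operatorname{Res}_p(h\zeta)=0$ for all $h\in\mathcal O_p$. Here $\operatorname{Res}_p$ is the sum of the residues over the branches at $p$; see [Se, Chapter IV].

The next lemma is the classical comparison of the Kähler and Dedekind differents.

**Lemma 2.2.** *In any characteristic, $J_p\,\omega_p\subset\Omega^n_{X,p}$.*

*Proof.* Let $O$ be the ring of an affine chart containing $p$. Choose general coordinates, so that $O$ is finite and generically étale over the ring generated by any $n$ of them. The Jacobian ideal is generated by minors $\Delta=\det(\partial f_i/\partial y_j)$. Here the $f_i$ are $N-n$ equations of $X$ and the $y_j$ are $N-n$ of the coordinates. Let $A=k[x_1,\dots,x_n]$ be generated by the remaining coordinates.

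In $O\otimes_AO$ there are relations $\sum_jb_{ij}(y_j\otimes1-1\otimes y_j)=0$, where the multiplication map sends $b_{ij}$ to $\partial f_i/\partial y_j$. By Cramer's rule, $\delta=\det(b_{ij})=\sum u_i\otimes u_i'$ annihilates the kernel of the multiplication map.

Let $Q$ be the total ring of fractions of $O$. Then $Q\otimes_AQ=Q\times Q'$, where the first projection is multiplication, and $\delta=(\Delta,0)$. Taking the trace of $(z\otimes1)\delta$ over $1\otimes Q$ gives
$$z\Delta=\sum\operatorname{Tr}(zu_i)\,u_i'\qquad(z\in Q).$$
If $z\,dx_1\wedge\dots\wedge dx_n\in\omega_O$, the right side lies in $O$. ∎

**Lemma 2.3.** *Let $\theta$ be a $k$-derivation of $\mathcal O_p$, where $p\in\operatorname{Sing}X$. Then $\theta(\mathcal O_p)\subset\mathfrak m_p$. In positive characteristic this remains true if $n=1$ and $\ell_p\le2$.*

*Proof.* The Lie derivative along $\theta$ acts on $\Omega_{\mathcal O_p/k}$. Hence a presentation matrix $M$ of this module satisfies $\theta(M)=MU-VM$ for some matrices $U,V$. It follows that $\theta(J_p)\subset J_p$.

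Suppose that $\theta(x)$ is a unit for some $x\in\mathfrak m_p$, and write $\ell=\ell_p$. The element $\theta^\ell(x^\ell)$ lies in $J_p$ and is congruent to $\ell!\,\theta(x)^\ell$ modulo $\mathfrak m_p$. So $\ell!=0$ in $k$.

This leaves only the case $n=1$, $\ell=2=\operatorname{char}k$. Choose $y\in\mathfrak m_p\setminus\mathfrak m_p^2$ with $\theta(y)\in\mathfrak m_p$. From $\theta(xy)\in J_p$ we get $y\in J_p$. Since $J_p\subset\mathfrak m_p^{\operatorname{edim}\mathcal O_p-1}$, the singularity is planar, and some partial derivative of its equation has order one. In characteristic two this means that the equation contains the monomial $xy$. Then $J_p=\mathfrak m_p$, contradicting $\ell=2$. ∎

A homogeneous derivation $\theta$ of $R$ of degree $e$ acts on fractions of degree zero. It therefore induces a map $\theta:\Omega^1_X\to\mathcal O_X(e)$.

**Proposition 2.4.** *In any characteristic, the class of $\theta$ in $\mathcal D$ has zero annihilator if and only if the induced map is nonzero on every component of $X$.*

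*Proof.* Elements of $\mathfrak m^{-1}\varepsilon$ induce the zero map, which gives one implication. Conversely, suppose the induced map vanishes on the component with prime ideal $\mathfrak p$. Choose a linear form $x\notin\mathfrak p$ and a form $g\notin\mathfrak p$ with $g\mathfrak p=0$. Then $x\theta(y)-\theta(x)y\in\mathfrak p$ for all linear forms $y$. Hence $gx\,\theta=g\theta(x)\,\varepsilon$, and $gx\ne0$. ∎

From now on we fix such a derivation $\theta$ of degree $a-s$. We also fix a nonzero element $w\in[\omega_R]_{-a}\subset H^0(\omega_X(-a))$. The contraction
$$\varphi=\theta\lrcorner\, w$$
is a nonzero rational $(n-1)$-form with values in $\mathcal O_X(-s)$. It is regular on the smooth locus. In local computations we trivialize $\mathcal O_X(1)$ without further mention.

For a curve, define the sheaf of rational functions
$$\mathcal R_{\mathcal C}=\{\psi\mid\psi\,\Omega^1_{\mathcal C}\subset\omega_{\mathcal C}\}.$$
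Since $\varphi\beta=\theta(\beta)w$ for every $1$-form $\beta$, we have
$$0\ne\varphi\in H^0(\mathcal R_{\mathcal C}(-s)).\tag{5}$$

Let $E$ be a prime divisor on a smooth variety $Y$, with valuation $v$. For a rational $q$-form $\eta$, let $v(\eta)$ be its order along $E$ as a rational section of $\Omega_Y^q(\log E)$. This depends only on $v$ and $\eta$. One has
$$v(h\eta)=v(h)+v(\eta),\qquad v(dh/h)\ge0,\qquad v(\eta\wedge\eta')\ge v(\eta)+v(\eta').$$
In particular $v(dh)\ge v(h)$.

**Theorem 2.5** (Bogomolov–Sommese, [EV, Corollary 6.9]). *Let $\Sigma$ be a simple normal crossing divisor on a smooth projective variety $Y$ in characteristic zero. If there is a nonzero map $\mathcal O_Y(M)\to\Omega^q_Y(\log\Sigma)$, then $M$ has Iitaka dimension at most $q$.*

Throughout, $H$ denotes the pullback of the hyperplane class.

## 3. Lower bounds for curves with at most planar singularities

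Let $D\subset\mathbb P^2_k$ be a reduced curve with local equation $f$. Saito's sheaf $\Omega^1(\log D)$ consists locally of the forms $\xi\lrcorner\,(dx\wedge dy/f)$, where $\xi$ is a regular vector field with $\xi(f)\in(f)$.

The sheaf $\omega_D$ is locally generated by the Poincaré residue $w_f$ of $dx\wedge dy/f$, and $\Omega^1_D=(f_x,f_y)w_f$. Hence $(f_x,f_y)\mathcal R_D\subset\mathcal O_D$. Since every derivation of $\mathcal O_D$ lifts locally to the plane, contracting $\xi$ with $w_f$ gives the residue sequence (compare [Sa, GS])
$$0\to\Omega^1_{\mathbb P^2}\to\Omega^1(\log D)\xrightarrow{\ \mathrm{res}\ }\mathcal R_D\to0 .\tag{6}$$
We choose the sign so that $\operatorname{res}(df/f)=1$.

The following local estimate is the source of (2). If $Z$ is a $\mathbb Q$-divisor on a blow-up of the plane, $v(Z)$ denotes its order along $v$, computed on any higher model.

**Proposition 3.1.** *Let $p$ be a singular point of $D$, with Loewy length $\ell=\ell_p$, and let $\eta\in\Omega^1(\log D)_p$. There is an exceptional $\mathbb Q$-divisor $Z$ on an iterated blow-up over $p$ such that*
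$$-Z^2\le\tfrac14(\ell-1)^2\qquad\text{and}\qquad v(\eta)\ge-v(Z)$$
*for every divisorial valuation $v$ centered at $p$.*

*Proof.* Let $(S,\mathfrak n)$ be the local ring of the plane at $p$. Set $O=S/(f)$ and $\rho=\operatorname{res}\eta$. Rescale all valuations so that $v(\mathfrak n)=1$, and let $v_0$ be the $\mathfrak n$-adic order. We write $g^*$ for the initial form of $g\in S$.

A regular form $\gamma\in\Omega_S$ has $v(\gamma)\ge1$, and $v(\gamma)\ge2$ if $\gamma\in\mathfrak n\Omega_S$. Conversely, $v_0(\gamma)\ge2$ implies $\gamma\in\mathfrak n\Omega_S$, because $v_0(dy)=1$ for $y\in\mathfrak n\setminus\mathfrak n^2$.

For an $\mathfrak n$-primary ideal $\mathfrak a$, let $Z_{\mathfrak a}$ be its divisor on a model where it becomes invertible. Recall that $-Z_{\mathfrak a}^2$ is the multiplicity $e(\mathfrak a)$ and that $-Z_{\mathfrak a}\cdot Z_{\mathfrak n}=v_0(\mathfrak a)$.

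If $\rho\in O$, then by (6) $\eta$ differs from a multiple of $df/f$ by a regular form, and we take $Z=0$. Otherwise consider the proper ideal
$$\mathfrak c=\{g\in S\mid g\rho\in O\}\ \supset\ (f,f_x,f_y)\ \supset\ \mathfrak n^\ell .$$

*Step 1: a first bound on the poles.* Let $g\in\mathfrak c$ and let $A\in S$ lift $g\rho$. By (6),
$$g\eta=A\,\frac{df}f+\gamma\qquad\text{with }\gamma\in\Omega_S .\tag{7}$$
We claim that $A\in\mathfrak n$. Otherwise $g\rho$ is a unit, so $g$ is prime to $f$ and $f_x,f_y\in(f,g)$. Restricting $f$ to a branch of $g=0$ gives a power series $0\ne f(t)\in tk[[t]]$ that divides its own derivative. This is impossible in characteristic zero. Thus
$$-v(\eta)\le v(g)-1\qquad\text{for all }g\in\mathfrak c.\tag{8}$$

*Step 2: the multiplicity of $\mathfrak c$.* The module $S/\mathfrak c\cong(O+O\rho)/O$ embeds in $\operatorname{Quot}(O)/O$. The latter has a one-dimensional socle because $O$ is Gorenstein. So $\mathfrak c$ is a Gorenstein ideal of height two, hence a complete intersection, and $e(\mathfrak c)=\lambda(S/\mathfrak c)$, where $\lambda$ denotes length.

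Set $h(i)=\lambda(S/(\mathfrak c+\mathfrak n^i))$. In $S/\mathfrak c$, the image of $\mathfrak n^i$ lies in the annihilator of $\mathfrak n^{\ell-i}$. By duality this annihilator has length $h(\ell-i)$. Therefore
$$e(\mathfrak c)\le h(i)+h(\ell-i)\qquad(0\le i\le\ell).$$

Let $\nu=v_0(\mathfrak c)$ and fix $g\in\mathfrak c$ of order $\nu$. Taking $i=\lfloor\ell/2\rfloor$ and using $h(j)\le\binom{j+1}2$, we get $\nu^2\le e(\mathfrak c)\le(\ell+1)^2/4$. Hence $\mu:=\ell+1-\nu\ge\nu$. Taking $i=\mu$ now gives
$$e(\mathfrak c)\ \le\ h(\mu)+h(\nu-1)\ \le\ \lambda\big(S/((g)+\mathfrak n^\mu)\big)+\binom\nu2\ =\ \nu\mu .\tag{9}$$

By (8), the divisor $Z=Z_{\mathfrak c}-Z_{\mathfrak n}$ satisfies $v(\eta)\ge-v(Z)$. Moreover $-Z^2=e(\mathfrak c)-2\nu+1$. If $e(\mathfrak c)<\nu\mu$, then
$$-Z^2\le\nu(\mu-2)\le\tfrac14(\nu+\mu-2)^2=\tfrac14(\ell-1)^2 .$$
If $\mu=\nu$, then $-Z^2=(\nu-1)^2=\frac14(\ell-1)^2$. In both cases we are done.

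*Step 3: the remaining case.* Assume that $e(\mathfrak c)=\nu\mu$ and $\mu>\nu$. Equality in (9) gives $\mathfrak c\subset(g)+\mathfrak n^\mu$, so $\mathfrak c=(g,g')$ with $g'\in\mathfrak n^\mu$. As $e(\mathfrak c)=\nu\mu$, the element $g'$ has order $\mu$ and the initial forms of $g$ and $g'$ are coprime. Consequently every $v$ satisfies $v(g)=\nu$ or $v(g')=\mu$.

Set $U=\mu-\frac1{\nu+1}>\nu$. We claim that
$$-v(\eta)\le\min\{v(g),U\}-1.\tag{10}$$
By (8) we may assume that $v(g)>U$. Then $v(g')=\mu$, so it suffices to show that $v(g'\eta)\ge1+\frac1{\nu+1}$. Write $g'\eta=A\,df/f+\gamma$ as in (7). Applying (8) to $g$ and $v_0$ gives
$$v_0(g'\eta)\ge\mu-\nu+1\ge2 .$$
If $A\in\mathfrak n^2$, it follows that $v_0(\gamma)\ge2$. Then $\gamma\in\mathfrak n\Omega_S$ and $v(g'\eta)\ge2$, as required.

Now suppose that $y:=A$ has order one. Let $A'\in\mathfrak n$ lift $g\rho$. The element $gy-g'A'$ is a multiple of $f$, and its initial form is $g^*y^*$, of degree $\nu+1$. Since $f_x,f_y\in\mathfrak c$, the order of $f$ is at least $\nu+1$. So $f^*$ is a scalar multiple of $g^*y^*$.

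Both partial derivatives of $f^*$ are scalar multiples of $g^*$, because $\mathfrak c\subset(g)+\mathfrak n^{\nu+1}$. Hence $f^*$ is a power of a linear form. Up to scalars, therefore, $f^*=(y^*)^{\nu+1}$ and $g^*=(y^*)^\nu$.

If $v(y)<1+\frac1{\nu+1}$, then $v(g)=\nu\,v(y)<\nu+1-\frac1{\nu+1}\le U$, contrary to our assumption. So $v(y)\ge1+\frac1{\nu+1}$.

Put $u=f/y^{\nu+1}$. There is a nonzero constant $c$ with $v_0(u-c)\ge1$, so $v_0(du/u)\ge1$. We have
$$g'\eta=y\,\frac{du}u+\gamma',\qquad\text{where }\gamma'=\gamma+(\nu+1)\,dy\in\Omega_S .$$
It follows that $v_0(\gamma')\ge2$, so $\gamma'\in\mathfrak n\Omega_S$. Therefore $v(g'\eta)\ge\min\{v(y),2\}\ge1+\frac1{\nu+1}$. This proves (10).

Finally, set
$$\mathfrak a=(g^{\nu+1})+\mathfrak n^{(\nu+1)U},\qquad Z=\frac{1-1/U}{\nu+1}\,Z_{\mathfrak a}.$$
Then $v(Z)=(1-1/U)\min\{v(g),U\}\ge-v(\eta)$ by (10). The ideal $\mathfrak a$ contains $g^{\nu+1}$ and $x^{(\nu+1)U}$ for a general $x\in\mathfrak n$, so $e(\mathfrak a)\le(\nu+1)^2\nu U$. Hence
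$$-Z^2\le\nu U(1-1/U)^2=\nu(\mu-2)+\frac\nu U-\frac\nu{\nu+1}.$$
If $\mu\ge\nu+2$, then $U>\nu+1$, and this is less than $\nu(\mu-2)\le\frac14(\ell-1)^2$. If $\mu=\nu+1$, then $\ell=2\nu$, and it equals
$$\nu(\nu-1)+\frac1{(\nu+1)(\nu+2)}<\Big(\nu-\frac12\Big)^2=\frac14(\ell-1)^2. \qquad ∎$$

We use Theorem 2.5 in the following form. Let $0\ne\eta\in H^0(\Omega^1(\log D)(-s))$. Let $Y\to\mathbb P^2$ be a log resolution of $D$ that is an isomorphism away from $\operatorname{Sing}D$, and let $\Sigma$ be the reduced total transform of $D$. Suppose $Z$ is an exceptional $\mathbb Q$-divisor with $v(\eta)\ge-v(Z)$ along every exceptional curve of $Y$. Then $\eta$ defines a nonzero map $\mathcal O_Y(sH-\lfloor Z\rfloor)\to\Omega^1_Y(\log\Sigma)$. Hence
$$sH-Z\ \text{ is not big.}\tag{11}$$

**Theorem 3.2** (The case of planar singularities). *Adopt Setting 2.1 with $n=1$. If $\mathcal C$ has at most planar singularities, then*
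$$\operatorname{findeg}\mathcal D\ \ge\ a(R)-\frac12\Big(\sum_{p\in\operatorname{Sing}\mathcal C}(\ell_p-1)^2\Big)^{1/2}.$$

*Proof.* We may assume that $s>0$. Let $\pi:\mathcal C\to D\subset\mathbb P^2$ be a general linear projection. Its center misses the following sets of dimension at most two:

- the union of the tangent lines at smooth points;
- the tangent planes at the singular points;
- the cones over $\mathcal C$ whose vertex is a singular point, or a chosen smooth point on each component.

So $\pi$ is finite, unramified, and birational. It is an isomorphism over a neighborhood of $\pi(p)$ for each $p\in\operatorname{Sing}\mathcal C$.

We have $\Omega^1_D\subset\pi_*\Omega^1_{\mathcal C}$ and $\pi_*\omega_{\mathcal C}\subset\omega_D$. Thus (5) gives $\varphi\in H^0(\mathcal R_D(-s))$. Since $H^1(\Omega^1_{\mathbb P^2}(-s))=0$, the sequence (6) shows that $\varphi$ is the residue of some $\eta\in H^0(\Omega^1(\log D)(-s))$.

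Let $q$ be a singular point of $D$ outside $\pi(\operatorname{Sing}\mathcal C)$. In an étale neighborhood of $q$, the curve $D$ is a union of smooth branches $f_i=0$. On the $i$th branch, $\varphi$ is the restriction of a regular function $A_i$. The form $\eta-\sum A_i\,df_i/f_i$ has residue zero, so it is regular. Hence $v(\eta)\ge0$ for all $v$ centered at $q$.

At each point $\pi(p)$ with $p\in\operatorname{Sing}\mathcal C$, Proposition 3.1 provides a divisor $Z_p$. Choose a log resolution on which all $Z_p$ are defined, and put $Z=\sum Z_p$. By (11), the divisor $sH-Z$ is not big. As $(sH-Z)\cdot H=s>0$, Riemann–Roch forces $(sH-Z)^2\le0$. Therefore
$$s^2\le-\sum_pZ_p^2\le\frac14\sum_p(\ell_p-1)^2. \qquad ∎$$

The next result is [DS, Theorem 2.1] when the singularities are weighted homogeneous. The general case is [St, Conjecture 7.1].

**Corollary 3.3.** *Let $D=V(F)\subset\mathbb P^2_k$ be a reduced curve of degree $d$ with log canonical threshold $\alpha$. If the partial derivatives of $F$ have a nonzero syzygy of degree $r$, then $r\ge\alpha d-2$.*

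*Proof.* The syzygy is not a multiple of the Euler derivation. So it defines a nonzero section $\xi$ of $T_{\mathbb P^2}(r-1)$ tangent to $D$. This gives a nonzero $\eta\in H^0(\Omega^1(\log D)(-s))$, where now $s=d-2-r$.

Resolve $D$ by successively blowing up singular points of the reduced total transform. By Lemma 2.3, $\xi$ vanishes at each center. It therefore lifts to a vector field tangent to the new total transform. So along each exceptional curve,
$$v(\eta)\ge v(dx\wedge dy)-v(f)\ge-(1-\alpha)v(f),$$
because $v(dx\wedge dy)$ is the log discrepancy of $v$.

Write the pullback of $D$ as $\widetilde D+G$ with $G$ exceptional. By (11), the divisor
$$sH-(1-\alpha)G\ \sim_{\mathbb Q}\ \big(s-(1-\alpha)d\big)H+(1-\alpha)\widetilde D$$
is not big. Since $\alpha\le1$, this gives $s\le(1-\alpha)d$. ∎

## 4. Lower bounds for curves with arbitrary singularities

A projection to the plane changes the Loewy length of a non-planar singularity, so we now argue on the curve itself. Adopt Setting 2.1 with $n=1$, and write $\mathcal R=\mathcal R_{\mathcal C}$. The first two lemmas hold in any characteristic.

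**Lemma 4.1.** *Let $p\in\operatorname{Sing}\mathcal C$ and $\psi\in\mathcal R_p$. Then $\mathfrak m_p^{\ell_p}\varphi\psi\subset\mathcal R_p$. If $\theta(\mathcal O_p)\subset\mathfrak m_p$, then $\mathfrak m_p^{\ell_p-1}\varphi\psi\subset\mathcal R_p$.*

*Proof.* We have $\varphi\,\Omega^1_p=\theta(\Omega^1_p)\,w$. This lies in $\omega_p$, and in $\mathfrak m_p\omega_p$ under the additional hypothesis. By Lemma 2.2,
$$\mathfrak m_p^{\ell_p}\psi\,\omega_p\subset\psi\,\Omega^1_p\subset\omega_p. \qquad ∎$$

**Lemma 4.2.** *Let $t\ge2$, and let $\chi$ be a rational section of $\mathcal O_{\mathcal C}(-t)$ that is regular on the smooth locus. Suppose that $\mathfrak m_p^{r_p}\chi\subset\mathcal R_p$ for all $p\in\operatorname{Sing}\mathcal C$. If the forms of degree $t-2$ map onto $\bigoplus_p\mathcal O_p/\mathfrak m_p^{r_p}$, then $\chi\in H^0(\mathcal R(-t))$.*

*Proof.* The sheaf $\Omega^1_{\mathcal C}(2)$ is generated by the sections $\beta=x_i\,dx_j-x_j\,dx_i$. Fix such a $\beta$, a singular point $p$, and $h\in\mathcal O_p$. Choose a form $G$ of degree $t-2$ that is congruent to $h$ modulo $\mathfrak m_p^{r_p}$ and lies in $\mathfrak m_q^{r_q}$ at every other singular point $q$.

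The rational differential $G\chi\beta$ belongs to $\omega_{\mathcal C}$ away from $p$. The residue theorem gives
$$\operatorname{Res}_p(h\chi\beta)=\operatorname{Res}_p(G\chi\beta)=0.$$
As $h$ is arbitrary, $\chi\beta\in\omega_p$. ∎

Points in special position may fail the interpolation hypothesis of Lemma 4.2. The next lemma repairs this at the cost of a form of small degree.

**Lemma 4.3.** *Let $p_1,\dots,p_\kappa\in\mathbb P^N_k$, and let $\pi$ be a linear projection to $\mathbb P^2_k$ under which they have distinct images. Let $s$ and $\ell_1,\dots,\ell_\kappa$ be positive integers with $\sum\ell_i^2<4s(s+1)$. Then there exist a nonzero form $B$ of degree $b<s$ in the three coordinates of $\pi$, and integers $r_i\ge0$, such that:*

(a) *$\operatorname{ord}_{p_i}B+r_i\ge\ell_i-1$ for all $i$;*

(b) *the forms of degree $2s-2-b$ map onto $\bigoplus_i\mathcal O_{\mathbb P^N,p_i}/\mathfrak m_{p_i}^{r_i}$.*

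*Proof.* First let $N=2$. On the blow-up $Y$ of the points, with exceptional curves $E_i$, consider
$$\Lambda=(2s+1)H-\sum\ell_iE_i.$$
It is big, since $\Lambda^2>0$ and $\Lambda\cdot H>0$. Let $\Lambda=P+M$ be its Zariski decomposition. Thus $P$ is nef with $P^2>0$, the $\mathbb Q$-divisor $M$ is effective, and $P\cdot M=0$.

Write $M\equiv mH-\sum m_iE_i$. The equation $P\cdot M=0$ reads
$$m(2s+1-m)=\sum m_i(\ell_i-m_i)\le\tfrac14\sum\ell_i^2<s(s+1).$$
So $m<s$ or $m>s+1$. On the other hand, $(P-M)^2=\Lambda^2>0$ and $(P-M)\cdot P>0$. By the Hodge index theorem, $2s+1-2m=(P-M)\cdot H>0$. Hence $m<s$.

Write $\lfloor M\rfloor\sim bH-\sum b_iE_i$. This effective divisor is given by a form $B$ of degree $b\le m<s$ with $\operatorname{ord}_{p_i}B\ge b_i$.

On a smooth projective surface, $H^1(K_Y+\lceil P\rceil)=0$ for every nef $\mathbb Q$-divisor $P$ with $P^2>0$ [Sk1, Theorem 5.1]. In our case
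$$K_Y+\lceil P\rceil\sim(2s-2-b)H-\sum(\ell_i-1-b_i)E_i .$$
Set $r_i=\max\{\ell_i-1-b_i,0\}$ and $u=2s-2-b$. The Leray spectral sequence gives $H^1\big(\mathbb P^2,\mathcal O(u)\otimes\prod\mathfrak m_{p_i}^{r_i}\big)=0$. This proves (a) and (b) in the plane.

For general $N$, take the $B$ and $r_i$ just found for the points $\pi(p_i)$. Only (b) needs proof. Choose affine coordinates $(x,y,z)$, where $z=(z_1,\dots,z_{N-2})$, such that all $p_i$ lie in the chart and $\pi=(x,y)$.

The polynomials in $x,y$ of degree at most $u$ interpolate arbitrary jets modulo $\mathfrak m_{\pi(p_i)}^{r_i}$. Apply the surjective operator $\partial_x^j$. It follows that those of degree at most $u-j$ interpolate arbitrary jets modulo $\mathfrak m_{\pi(p_i)}^{\max\{r_i-j,0\}}$. Expanding in monomials in $z$, we obtain (b) for the points $(\pi(p_i),0)$.

Surjectivity is an open condition, so (b) holds for the points $(\pi(p_i),c\,z(p_i))$ for some $c\ne0$. A linear change of coordinates takes these points to the $p_i$. ∎

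Consider the nonzero sections of the sheaves $\mathcal R(-j)$ that vanish on every component on which $\varphi$ vanishes. Since $\mathcal R$ is coherent and torsionfree, $j$ is bounded above. For the rest of this section, fix such a section
$$\psi\in H^0(\mathcal R(-j))\quad\text{with $j$ maximal.}$$
Then $j\ge s$ by (5), and $\varphi\psi$ is nonzero on the same components as $\psi$.

**Theorem 4.4** (The case of arbitrary singularities). *Every reduced curve in characteristic zero satisfies*
$$\operatorname{findeg}\mathcal D\ \ge\ a(R)+\frac12-\frac12\Big(1+\sum_{\ell_p\ge2}\ell_p^2\Big)^{1/2}\qquad\text{and}\qquad\operatorname{findeg}\mathcal D\ \ge\ a(R)-\frac L2 .$$

*Proof.* We may assume that $s\ge1$. The first inequality then says that
$$4s(s+1)\le\sum_{\ell_p\ge2}\ell_p^2.$$
Suppose it fails. Let $\pi$ be a general projection to $\mathbb P^2$. It is finite and birational on $\mathcal C$, and injective on $\operatorname{Sing}\mathcal C$. Apply Lemma 4.3 to the points with $\ell_p\ge2$ to obtain $B$, $b$, and the $r_p$. Put $r_p=0$ when $\ell_p=1$.

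Set $\chi=B\varphi\psi$ and $t=s+j-b$. Lemmas 2.3, 4.1, and 4.3(a) give $\mathfrak m_p^{r_p}\chi\subset\mathcal R_p$ at every singular point. Also $t-2\ge2s-2-b\ge0$. So Lemmas 4.3(b) and 4.2 show that $\chi\in H^0(\mathcal R(-t))$. Since $b<s$, we have $t>j$, and the maximality of $j$ forces $\chi=0$.

Let $\mathcal C'$ be the union of the components on which $\psi\ne0$, and let $D'=\pi(\mathcal C')$ have degree $d'$. We have just shown that $B$ vanishes on $D'$. Hence $d'\le b<s$.

On the other hand, for general coordinates, $\psi\,(x_0\,dx_1-x_1\,dx_0)$ is a nonzero section of $\omega_{\mathcal C}(2-j)$ supported on $\mathcal C'$. By the description of $\omega$ through residues, it is a section of
$$\omega_{D'}(2-j)\cong\mathcal O_{D'}(d'-1-j).$$
Thus $d'>j\ge s$, a contradiction.

For the second inequality, let $\kappa$ be the number of points with $\ell_p\ge2$. Expanding the square gives $(L+1)^2-\sum_{\ell_p\ge2}\ell_p^2\ge(\kappa-1)^2\ge0$. Hence
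$$(2s+1)^2\le(L+1)^2+1<(L+2)^2,$$
and so $2s\le L$. ∎

**Theorem 4.5.** *In any characteristic, every reduced curve satisfies*
$$\operatorname{findeg}\mathcal D\ge a(R)-\tfrac34L.$$
*In particular, $\operatorname{findeg}\mathcal D\ge a(R)+1-L$ unless all singular points are nodes.*

*Proof.* Put $r_p=\ell_p-1$ if $\ell_p\le2$, and $r_p=\ell_p$ otherwise. Then $\sum r_p\le\frac32L$. Lemmas 2.3 and 4.1 give $\mathfrak m_p^{r_p}\varphi\psi\subset\mathcal R_p$.

Suppose that $2s>\sum r_p$. Then $s+j-2\ge\sum r_p-1$. So the forms of degree $s+j-2$ map onto $\bigoplus\mathcal O_p/\mathfrak m_p^{r_p}$, as one sees using products of linear forms. By Lemma 4.2, $\varphi\psi$ is a nonzero section of $\mathcal R(-s-j)$. This contradicts the maximality of $j$.

Hence $s\le\frac34L$. If $L\ge1$, it follows that $s\le L-1$. ∎

The case of locally irreducible nodal curves is [CHPSU, Corollary 4.11]. Together with it, Theorem 4.5 shows that both inequalities in (1) hold without the assumption of planar singularities.

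## 5. Lower bounds in higher dimension

**Theorem 5.1.** *Adopt Setting 2.1 with $n\ge2$, and put $r_p=\max\{\ell_p-n,0\}$. Then*
$$\operatorname{findeg}\mathcal D\ \ge\ a(R)-\Big(\sum_{p\in\operatorname{Sing}X}r_p^{\,n}\Big)^{1/n}.$$

*Proof.* Let $X'$ be a component of $X$ on which $\varphi\ne0$. Choose a resolution $Y\to X'$ that is an isomorphism outside $\operatorname{Sing}X$. We may assume that $\mathfrak m_p\mathcal O_Y=\mathcal O_Y(-Z_p)$ for each $p$, and that $\sum Z_p$ has simple normal crossing support $\Sigma$.

Let $v$ be the valuation of a component of $Z_p$. Choose $g\in\mathfrak m_p$ with $v(g)=v(\mathfrak m_p)$. By Lemma 2.2, $g^{\ell_p}w$ is an $\mathcal O_p$-linear combination of forms $dx_1\wedge\dots\wedge dx_n$ with $x_i\in\mathfrak m_p$. Hence $g^{\ell_p}\varphi$ is a combination of the forms
$$\theta(x_i)\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n .$$
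Since $\theta(x_i)\in\mathfrak m_p$ by Lemma 2.3, we get $v(\varphi)\ge(n-\ell_p)\,v(\mathfrak m_p)$. Thus $\varphi$ defines a nonzero map
$$\mathcal O_Y(M)\to\Omega_Y^{n-1}(\log\Sigma),\qquad M=sH-\sum r_pZ_p .$$

Suppose that $s>(\sum r_p^n)^{1/n}$, and take a finite linear projection $X'\to\mathbb P^n$. Consider the forms of degree $is$ on $\mathbb P^n$ that vanish to order $ir_p$ at the image of each $p\in X'\cap\operatorname{Sing}X$. They form a space of dimension at least
$$\Big(s^n-\sum r_p^n\Big)\frac{i^n}{n!}+O(i^{n-1}),$$
which injects into $H^0(Y,iM)$. So $M$ is big, contradicting Theorem 2.5. ∎

## 6. Upper bounds and sharpness

The curves in the next proposition and their Jacobian syzygies are well known; see [D2, St].

**Proposition 6.1.** *Let $r\ge2$, let $f,g$ be general ternary forms, and let $c,c_1,\dots,c_r$ be general constants.*

(a) *If $\deg f=\deg g=t$, the curve $\prod_{i=1}^r(f-c_ig)=0$ has $t^2$ singular points, all with $\ell_p=2r-3$. One has $s=t(r-2)$, so Theorem 3.2 is an equality.*

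(b) *If $\deg f=r+1$ and $\deg g=r$, the curve $f^r=c\,g^{r+1}$ is irreducible. It has $r(r+1)$ singular points, all with $\ell_p=2r-2$. One has $s=r^2-r-1$, so Theorem 3.2 is an equality after rounding.*

*Proof.* By Bertini's theorem, the singular points are the common zeros of $f$ and $g$. At these points $f$ and $g$ are local coordinates. The Tjurina algebras are therefore graded complete intersections, of type $(r-1,r-1)$ in (a) and $(r-1,r)$ in (b). This gives the values of $\ell_p$. In (b) every singular point is unibranch, so the curve is irreducible.

The derivation $\theta(h)=\det(\nabla h,\nabla f,\nabla g)$ annihilates $f$ and $g$, and has degree $\deg f+\deg g-3$. Suppose that it is a rational multiple of $\varepsilon$ along some component. Since $\theta(f)=0$ and $f\ne0$ there, $\theta$ vanishes along that component. But every component contains a common zero of $f$ and $g$, where $\nabla f\times\nabla g\ne0$.

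By Proposition 2.4, it follows that $\operatorname{findeg}\mathcal D\le\deg f+\deg g-3$. Hence $s\ge t(r-2)$ in (a), and $s\ge r^2-r-1$ in (b).

Theorem 3.2 gives $s\le t(r-2)$ in (a). In (b) it gives
$$s\le\sqrt{r(r+1)}\,\Big(r-\frac32\Big)<\Big(r+\frac12\Big)\Big(r-\frac32\Big)<r^2-r. \qquad ∎$$

Letting $r\to\infty$ in (a) shows that the first bound of Theorem 4.4 is asymptotically sharp for every $t$. Our last result shows that the second bound is attained in every embedding dimension.

**Proposition 6.2.** *Let $\mathcal C\subset\mathbb P^N_k$ be the cone over a reduced zero-dimensional complete intersection in $\mathbb P^{N-1}_k$, defined by forms of degrees $d_1,\dots,d_{N-1}\ge2$. The vertex has embedding dimension $N$, and $s=L/2$.*

*Proof.* Let $A$ be the coordinate ring of the points, with homogeneous maximal ideal $\mathfrak m_A$, and set $c=a(A)=\sum(d_i-1)-1$. Then $R=A[x]$ and $a(R)=c-1$. The derivation $\partial/\partial x$ has degree $-1$ and is nonzero on each line. So $s\ge c$ by Proposition 2.4.

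By [CHPSU, Lemma 5.11], the Jacobian ideal of $A$ satisfies $J_A\cong\mathfrak m_A(-c)$. The Hilbert function of $A$ is constant from degree $c+1$ on. Hence $J_A$ contains all forms of degree at least $2c+1$, and so $L\le2c$. Theorem 4.4 now gives $c\le s\le L/2\le c$. ∎
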